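\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\cal C}}
\newcommand{\B}{{\cal B}}
\newcommand{\D}{{\cal D}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Brane cosmological evolution in a bulk\\[2mm] with no assumed symmetry}
\vskip 1cm
{\bf Abstract.}
\end{center}

We study a homogeneous and isotropic, $Z_2$-symmetric 3-brane bounding a smooth five-dimensional Einstein space. No symmetry, analyticity or asymptotic behaviour is imposed on the bulk. We assume the null energy condition on branes, and that no singularity lies causally between two points of the brane. If the brane begins with a big bang, we prove that {\it the dark radiation constant $\C$ of its Friedmann equation is non-negative}. If $\C=0$ and the universe is flat or closed, we prove that the bulk contains {\it the whole} constant curvature solution up to its horizons, and that no second brane can be placed there. An example shows that the statement fails beyond the horizon. In the other cases, for an ever expanding brane and a negative bulk cosmological constant, the bulk is Schwarzschild--anti-de Sitter in an explicit region, bounded by the limit of the light rays that leave the brane and return to it. In these regions the metric ansatz of brane cosmology, and the first integral derived from it, are thus consequences of Einstein's equations.

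\section{Introduction}

In the model of Randall and Sundrum \cite{rs}, our Universe is the boundary of a five-dimensional space with a cosmological constant. The exact cosmology of this model was obtained by Bin\'etruy, Deffayet, Ellwanger and Langlois \cite{bdel}. Starting from the ansatz
\begin{equation}
ds^2=-n^2(\tau,y)\,d\tau^2+a^2(\tau,y)\,\gamma+b^2(\tau,y)\,dy^2, \label{ansatz}
\end{equation}
with $\gamma$ a three-metric of constant curvature, they found a first integral of the bulk equations. It gives a Friedmann equation on the brane, containing a free constant $\C$ now called dark radiation. For $\dot b=0$ they also reconstructed the bulk metric from the brane.

Their bulk was soon identified as Schwarzschild--anti-de Sitter (AdS) space with mass parameter $\C$ \cite{static}, and a Birkhoff theorem removed the condition on $b$ \cite{bcg}. The analysis has since been extended to bulk radiation \cite{ms}, to Gauss--Bonnet gravity \cite{cd} and, recently, to quasi-topological gravity \cite{syc}. All these works assume that the entire bulk shares the six symmetries of the brane. Cosmological observations, however, test these symmetries on the brane only, and (\ref{ansatz}) excludes bulk gravitational waves from the outset.

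Much less is known without (\ref{ansatz}). The Friedmann equation survives, because it follows from the Gauss--Codazzi equations \cite{sms}, but $\C$ is then an integration constant of either sign. Negative values have indeed been compared with the data \cite{ichiki}. The usual objection to them, a naked singularity in the bulk, relies on (\ref{ansatz}). The brane does fix an analytic bulk locally \cite{sw}, but analyticity is not a natural assumption for a hyperbolic theory \cite{anderson}.

For smooth metrics one faces a problem of unique continuation from a timelike surface. Uniqueness holds for wave equations under H\"ormander's pseudoconvexity condition \cite{hormander}, and can fail without it \cite{ab}. Local theorems for Ricci-flat metrics are due to Alexakis, Ionescu and Klainerman \cite{alexakis,ik}, and stationary metrics were treated in \cite{chd}. The results closest to ours are those of McGill \cite{mcgill} and of Holzegel and Shao \cite{hs}. They show that data on the conformal boundary of an asymptotically AdS space determine the metric, and can force it to be AdS or Schwarzschild--AdS, in some neighbourhood of that boundary.

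Our aim is a global result for the cosmological brane, reaching deep enough into the bulk to decide the sign of $\C$. In section 2 we adapt the local theory to the brane. In section 3 we show that the metric can be continued through explicit regions of finite size, with no prior knowledge of the bulk manifold. In section 4 we use the big bang to make these regions large, and we prove the three main theorems.

\section{Solving Einstein's equations near the brane}

Because of the $Z_2$ symmetry we keep one side of the brane. The bulk is then a smooth, time-oriented, five-dimensional spacetime $(M,g)$ with timelike boundary, satisfying
\begin{equation}
R_{AB}=4\beta\, g_{AB},\qquad \beta=\frac{\kappa^2\rho_B}{6}. \label{einstein}
\end{equation}
Here $\kappa^2$ is the gravitational coupling and $\rho_B$ the vacuum energy density of the bulk. When $\rho_B<0$ we write $\beta=-1/\ell^2$. The boundary contains our universe, an open subset $\B=(0,t_1)\times\Sigma$ of $\partial M$ with induced metric $-dt^2+a^2(t)\gamma$, where $t_1\le\infty$. The space $(\Sigma,\gamma)$ is complete and simply connected, with constant curvature $k=0,\pm1$. From now on $a$ is the scale factor of the brane.

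Let $y\geq0$ be the distance to the boundary, $N=\partial_y$ the inward normal, and $K_{\mu\nu}=\frac12\partial_yg_{\mu\nu}$ the extrinsic curvature. For a total energy density $\rho_b(t)$ and pressure $p_b(t)$, the junction conditions \cite{israel} give
\begin{equation}
K^\mu{}_\nu={\rm diag}(\nu,-\sigma,-\sigma,-\sigma),\qquad
\sigma=\frac{\kappa^2}{6}\rho_b,\quad \nu=\frac{\kappa^2}{6}(2\rho_b+3p_b). \label{junction}
\end{equation}
The Codazzi and Gauss constraints read
\begin{equation}
\frac{d}{dt}(\sigma a)=-\nu\dot a,\qquad
\frac{\ddot a}{a}+\frac{\dot a^2+k}{a^2}=\sigma^2-\sigma\nu+2\beta. \label{constraints}
\end{equation}
They imply that $\C=a^2(\dot a^2+k)-a^4(\sigma^2+\beta)$ has zero time derivative. This is the known Friedmann equation \cite{bdel,sms}, which we write as
\begin{equation}
\dot a^2+f(a)=\sigma^2a^2,\qquad f(r)=k-\beta r^2-\frac{\C}{r^2}. \label{friedmann}
\end{equation}
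We assume throughout that $\dot a+\sigma a>0$ on $\B$. For $\rho_b>0$ this is automatic during expansion, and also whenever $f(a)>0$.

We shall compare $g$ with the symmetric solution of (\ref{einstein}),
\begin{equation}
g_0=-f(r)\,du^2-2\,du\,dr+r^2\gamma. \label{g0}
\end{equation}
The first integral of \cite{bdel} is the identity $(\nabla r)^2=f(r)$ obeyed by this metric. Place a brane at
\begin{equation}
r=a(t),\qquad u=u(t),\qquad \dot u=\frac{1}{\dot a+\sigma a}. \label{traj}
\end{equation}
Since $u(t)$ is increasing, we may use $t$ in place of $u$ as a bulk coordinate, and we define
\[
M_0=\{\,0<t<t_1,\ \ 0<r\le a(t),\ \ x\in\Sigma\,\}.
\]
By (\ref{friedmann}), $V=\dot u\,\partial_u+\dot a\,\partial_r$ is a unit timelike vector, so the boundary of $M_0$ has the same induced metric as $\B$. Its inward normal is $N=V-\partial_r/\dot u$. Hence $N(r)=-\sigma a$, which gives the spatial components in (\ref{junction}). The remaining component $\nu_0$ also satisfies (\ref{constraints}). Thus $(\nu_0-\nu)\dot a=(\nu_0-\nu)\sigma=0$, and $\nu_0=\nu$. We identify the boundary of $M_0$ with $\B$.

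The lines of constant $(u,x)$ are null geodesics of $g_0$ with affine parameter $r$. There is therefore only one candidate for an isometry of $M_0$ into $M$ that fixes $\B$:
\begin{equation}
\Phi(t,r,x)=\exp_{(t,x)}\big[(a-r)\,\dot u\,(N-V)\big]. \label{Phi}
\end{equation}
Here the exponential map is that of $g$, and $V=\partial_t$ on $\B$. In words, $\Phi$ follows the radial light rays from the brane into the past. Our problem is to find where $\Phi$ is defined and satisfies $\Phi^*g=g_0$.

In Gaussian normal coordinates, the tangential components of (\ref{einstein}) are
\[
\partial_yK_{\mu\nu}={}^{(4)}R_{\mu\nu}-KK_{\mu\nu}+2K_{\mu\lambda}K^\lambda{}_\nu-4\beta g_{\mu\nu}.
\]
They determine every $y$-derivative of the metric at $y=0$ from $g_{\mu\nu}$ and $K_{\mu\nu}$. So $g$ and $g_0$ have the same Taylor series at the brane, and so do their radial geodesics. It follows that $\Phi^*g-g_0$ vanishes to infinite order on $\B$. {\it We always extend $\Phi^*g$ by $g_0$ to $r>a$}, which gives a smooth solution of (\ref{einstein}) on both sides of the brane.

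To go beyond Taylor series we need a convexity condition. We call a function $\varphi$ {\it pseudoconvex} at $P$ if its gradient there is spacelike and
\begin{equation}
\nabla^2\varphi(X,X)<0\quad\mbox{for every null $X\neq0$ at $P$ with $X(\varphi)=0$}, \label{pc}
\end{equation}
where $\nabla^2$ is the Hessian of $g_0$. This condition is conformally invariant. The following lemma is a version, with cosmological constant, of the local results of \cite{alexakis,ik}. The method of proof, a wave equation coupled to transport equations, is theirs.

\medskip\noindent{\bf Lemma.} {\it Let $g'$ be a smooth solution of (\ref{einstein}) near $P$, for which the lines of constant $(u,x)$ are geodesics with affine parameter $r$. Let $\varphi$ be pseudoconvex at $P$, with $\partial_r\varphi\ne0$. If $g'=g_0$ where $\varphi<\varphi(P)$, then $g'=g_0$ near $P$.}

\medskip\noindent{\it Proof.} Set $\varphi(P)=0$. Choose an orthonormal frame along $\varphi=0$, and transport it parallelly along $\partial_r$ with each of the two metrics. For either metric, let $\theta^i_A$, $\omega_A{}^i{}_j$ and $R_{ijlm}$ be the coframe, the connection and the frame components of the curvature. Then $\omega_r=0$. Since $\partial_r$ is geodesic, $\theta^i_r$ is independent of $r$, and is therefore the same for both metrics. The structure equations give
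\begin{equation}
\partial_r\theta^i_A=\partial_A\theta^i_r+\omega_A{}^i{}_j\,\theta^j_r,\qquad
\partial_r\,\omega_A{}^i{}_j=R^i{}_{jlm}\,\theta^l_r\,\theta^m_A. \label{transport}
\end{equation}
In an Einstein space, the Bianchi identities make $\nabla^A\nabla_AR_{ijlm}$ a universal quadratic expression in the curvature. Hence $g^{AB}\partial_A\partial_BR_{ijlm}$ is a universal smooth function of $\theta$, $\omega$, $R$ and their first derivatives.

Let $G$ collect the differences of the $R_{ijlm}$ for the two metrics, and $H$ the differences of $\theta,\omega,\partial\theta,\partial\omega$. Subtracting the wave equations, and then (\ref{transport}) and its first derivatives, we find near $P$
\begin{equation}
|g_0^{AB}\partial_A\partial_BG|+|\partial_rH|\le c_1\,(|G|+|\partial G|+|H|). \label{system}
\end{equation}
Moreover $G=H=0$ where $\varphi\le0$.

Let $F=\exp[-\mu(\varphi+\epsilon d^2)]$, where $d$ is the coordinate distance to $P$, $\epsilon$ is small and $\mu$ is large. H\"ormander's Carleman estimate (\cite{hormander}, sections 28.2 and 28.3) states that, for pseudoconvex $\varphi$,
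\[
\tau^3\|e^{\tau F}v\|^2+\tau\|e^{\tau F}\partial v\|^2\le c_2\|e^{\tau F}g_0^{AB}\partial_A\partial_Bv\|^2
\]
in $L^2$ norms, for all large $\tau$ and all smooth $v$ supported in a small neighbourhood of $P$. Since $\partial_rF\neq0$, integrating $\partial_r(e^{2\tau F}v^2)$ also gives
\[
\tau^2\|e^{\tau F}v\|^2\le c_2\|e^{\tau F}\partial_rv\|^2.
\]
Apply these to $\chi G$ and $\chi H$ respectively, where the cutoff $\chi$ equals 1 near $P$, and add. For large $\tau$, the terms coming from (\ref{system}) are absorbed on the left, except those containing derivatives of $\chi$. The latter are supported where $\varphi\ge0$ and $d$ is bounded below, so that $F\le F_1<1=F(P)$ there. Letting $\tau\to\infty$ gives $G=H=0$ where $\chi=1$ and $F>F_1$. The coframes, and hence the metrics, agree near $P$. $\Box$

\medskip
For a null vector $X=V+e$ tangent to the brane, with $e$ a unit spatial vector, (\ref{junction}) gives
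\begin{equation}
\nabla^2y(X,X)=K(X,X)=-\frac{\kappa^2}{2}(\rho_b+p_b). \label{nec}
\end{equation}
Ishihara observed that this sign produces shortcuts through the bulk \cite{ishihara}. It is also exactly condition (\ref{pc}). The Lemma with $\varphi=y$ therefore shows that {\it the bulk metric is (\ref{g0}) near every point of the brane at which $\rho_b+p_b>0$}.

\section{Extension along the fifth dimension for a bulk without naked singularities}

The neighbourhood just obtained may be arbitrarily thin, since nothing so far prevents $M$ from ending close to the brane. We now make two assumptions.

\begin{itemize}
\item[(E)] All of $\partial M$ consists of $Z_2$-symmetric branes obeying the null energy condition. That is, $K(X,X)\le0$ for every null $X$ tangent to $\partial M$.
\item[(S)] For any two points $b,b'$ of $\B$, every causal curve contained in $J^+(b)\cap J^-(b')$ has past and future end points in $M$.
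\end{itemize}

Here $J^\pm$ are the causal future and past in $M$. On $\B$, (E) says that $\rho_b+p_b\ge0$, so phases of exact de Sitter expansion are allowed. Other branes may have any shape, and tension of either sign. Condition (S) forbids a singularity or an edge that can both receive a signal from the brane and send one back. It permits the big bang, as well as black and white holes. It holds if $M$ is globally hyperbolic as a spacetime with boundary \cite{afs}, because the sets in question are then compact and cannot imprison an inextendible causal curve.

We look for pseudoconvex functions on $M_0$. With $z=1/r$ and $Z(t)=1/a(t)$, the bulk is $z\ge Z(t)$ and
\begin{equation}
z^2g_0=-h(z)\,du^2+2\,du\,dz+\gamma,\qquad h(z)=-\beta+kz^2-\C z^4. \label{optical}
\end{equation}
A prime on $h$ or $\psi$ will denote $d/dz$. Along a null geodesic of (\ref{optical}) with affine parameter $\lambda$,
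\begin{equation}
u_{\lambda\lambda}=-\tfrac12h'u_\lambda^2,\qquad
z_{\lambda\lambda}=-\tfrac12h'|x_\lambda|^2,\qquad
|x_\lambda|^2=hu_\lambda^2-2u_\lambda z_\lambda. \label{geod}
\end{equation}
Take $\varphi=u+\psi(z)$. Its gradient has squared norm $\psi'(2+h\psi')$ in the metric (\ref{optical}). Where the geodesic is tangent to a level set, $u_\lambda=-\psi'z_\lambda$ and $z_\lambda\ne0$. Then (\ref{geod}) gives
\begin{equation}
\varphi_{\lambda\lambda}=z_\lambda^2\,\D\psi,\qquad
\D\psi\equiv\psi''-\tfrac12h'\psi'^2\,(3+h\psi'). \label{D}
\end{equation}

Now choose $0<t_-<t_+<t_1$ and a compact interval $I\subset(0,\infty)$ containing $Z([t_-,t_+])$. Let $\psi$ be smooth near $I$, with
\begin{equation}
\psi'>0,\qquad 2+h\psi'>0,\qquad \D\psi\le0\qquad\mbox{on } I. \label{admissible}
\end{equation}
Let $c$ be the smaller of the two values taken by $u+\psi(z)$ on the brane at the times $t_\pm$. We call
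\[
L=\{\,t_-\le t\le t_+,\ \ z\in I,\ \ z\ge Z(t),\ \ \varphi<c\,\}
\]
a {\it lens}. Since $u(t)$ and $\psi$ are increasing, $\varphi\ge c$ on the faces $t=t_\pm$ and $z=\max I$. A lens is therefore bounded only by the brane and by the surface $\varphi=c$.

\medskip\noindent{\bf Proposition.} {\it Under (E) and (S), $\Phi$ is defined on every lens and embeds it isometrically in $M$. Points with $r<a$ are sent to the interior of $M$.}

\medskip
Sweeping a region by pseudoconvex surfaces is a standard device, used for instance in \cite{aik2}. Here we must also show that the unknown manifold contains the region to be swept.

\medskip\noindent{\it Proof. Step 1: reduction to a compact, strictly pseudoconvex lens.}
Replace $\psi$ by the solution of $\D\psi_\epsilon=\D\psi-\epsilon$ with the same initial data at one end of $I$, and recompute $c$. For small $\epsilon>0$ this solution exists near $I$, and it tends to $\psi$ in $C^1$ as $\epsilon\to0$. Next replace $\varphi$ by
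\[
\varphi=u+\psi_\epsilon(z)+\delta\,\eta(x).
\]
Here $\eta=0$ if $k=1$. Otherwise $\eta=(1+{\rm dist}(x,x_0)^2)^{1/2}$, which tends to infinity with $x$ and has bounded gradient and Hessian. For $\delta=0$, (\ref{D}) gives (\ref{pc}), uniformly because $I$ is compact and $\Sigma$ is homogeneous. So $\varphi$ is still pseudoconvex for small $\delta>0$.

Any two points of the original lens lie in such a modified lens, so it is enough to treat the latter. Write $L_s=L\cap\{\varphi<s\}$ and $\bar L_s=L\cap\{\varphi\le s\}$. The set $\bar L_s$ is compact for $s<c$, and empty for very negative $s$.

\smallskip\noindent{\it Step 2: a contact inequality.}
Let $\varphi(P)=s$. Let $Y$ be a smooth function with $Y(P)=0$, $dY(P)\ne0$, and $Y\ge0$ on $\{\varphi\le s\}$ near $P$. Then $dY=-\alpha\,d\varphi$ at $P$, with $\alpha>0$. The function $Y+\alpha\varphi$ is critical at $P$, and its restriction to $\varphi=s$ has a minimum there. Therefore
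\begin{equation}
\nabla^2Y(X,X)\ge-\alpha\nabla^2\varphi(X,X)>0 \label{contact}
\end{equation}
for all null $X\neq0$ tangent to the level set. Such vectors exist, because the level set is timelike.

\smallskip\noindent{\it Step 3: continuation.}
Call $\Phi$ {\it good} on a relatively open subset of $M_0$ if it is defined there, satisfies $\Phi^*g=g_0$, and the geodesics defining it meet $\partial M$ only at their starting points. Suppose that $\Phi$ is good on $L_s$, with $s<c$. We show that it is good near each $P\in\bar L_s$ with $\varphi(P)=s$.

If $P$ is on the brane, the extended metric $\Phi^*g$ is defined near $P$ and equals $g_0$ where $\varphi<s$. The Lemma gives the claim.

Let then $P=(t,r,x)$ with $r<a(t)$. The radial segment from $b'=(t,x)\in\B$ to $P$ lies in $L_s$, apart from $P$ itself, because $\psi_\epsilon'>0$. Its image lies in $J^-(b')$. From any point $Q\neq P$ of this segment, follow the curve of constant $x$ and constant $\varphi$ into the past. This curve is timelike, since $2+h\psi_\epsilon'>0$. It cannot reach the faces $t=t_-$ or $z=\max I$, so it stays in $L_s$ until it meets the brane, at a time later than $t_-$. Hence $\Phi(Q)\in J^+(b)$, where $b=(t_-,x)\in\B$ does not depend on $Q$.

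By (S), the image of the segment has an end point in $M$. Enlarge $M$ slightly across its boundary as a smooth Lorentzian manifold. A geodesic with an end point can be prolonged (\cite{oneill}, Lemma 5.8), so $\Phi$ is defined and smooth near $P$. By continuity, $\Phi^*g$ and $g_0$ agree at $P$ with all their derivatives. In particular $\Phi$ is a local diffeomorphism there.

If $\Phi(P)$ were on $\partial M$, Step 2 would apply to $Y=y\circ\Phi$, with $y$ the signed distance to $\partial M$. It would give a null vector tangent to $\partial M$ with $K(X,X)>0$, contrary to (E). So $\Phi(P)$ is an interior point, and the neighbouring radial geodesics also stay in the interior. The Lemma applied to $g'=\Phi^*g$ now proves the claim.

Since $\bar L_s$ is compact, $\Phi$ is good on $L_{s'}$ for some $s'>s$. Goodness passes to increasing unions and holds trivially when $L_s$ is empty. Thus $\Phi$ is good on $L$.

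\smallskip\noindent{\it Step 4: injectivity.}
Suppose that $\Phi$ is not injective, and let $s<c$ be the infimum of the levels for which it fails to be injective on $\bar L_s$. By compactness and local injectivity there are $P\ne P'$ with $\Phi(P)=\Phi(P')$ and $\varphi(P')\le\varphi(P)=s$. Neither point is on the brane, since $\Phi$ fixes $\B$ and sends all other points to the interior.

Let $\iota$ be the isometry from a neighbourhood of $P$ to one of $P'$ defined by $\Phi\circ\iota=\Phi$, and put $Y=\varphi\circ\iota-s$. By the choice of $s$, $Y\ge0$ where $\varphi<s$, and hence $Y(P)=0$. Then (\ref{contact}) contradicts the pseudoconvexity of $\varphi$ at $P'$. $\Box$

\medskip
Condition (E) was used only to exclude $\Phi(P)\in\partial M$. It can therefore be replaced by the assumption that the past-directed radial rays from $\B$ never meet a brane again. The Proposition then holds {\it for any equation of state}.

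\section{Cosmological consequences}

We say that the brane {\it begins with a big bang} if $a\to0$ as $t\to0$ and if, for small $t$, $\dot a>0$ and $\sigma\ge\sigma_*$ for some constant $\sigma_*>0$. This is the case for the explicit solutions of \cite{bdel} with $w>-1$. For small $t<t_*$, (\ref{traj}) gives
\[
0\le u(t_*)-u(t)\le \frac{t_*}{\sigma_*}\,Z(t).
\]
Since $t_*$ can be taken as small as we wish, $u/Z\to0$. Therefore
\begin{equation}
u(t)+\epsilon Z(t)\to+\infty\quad\mbox{as } t\to0,\quad\mbox{for every }\epsilon>0. \label{bang}
\end{equation}
This makes the lenses large, and leads under (E) and (S) to the following statement.

\smallskip\noindent
$(*)$ {\it Let $t_*\le t_1$. If $h'\ge0$ throughout the part $t<t_*$ of $M_0$, then $\Phi$ embeds all of that part isometrically.}

\smallskip
Indeed, $h$ is then bounded below on that part, so $\psi=\epsilon z$ satisfies (\ref{admissible}) for small $\epsilon$. Given a compact subset, choose $t_+<t_*$ later than all its points. Choose $\epsilon$ so small that $u+\epsilon z<u(t_+)$ on it. By (\ref{bang}), there is a time $t_-$, earlier than all its points, with $u(t_-)+\epsilon Z(t_-)>u(t_+)$. For $I$ large enough the subset lies in the resulting lens, and the Proposition applies.

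\medskip\noindent{\bf Theorem 1.} {\it Assume (E) and (S). If the brane begins with a big bang, then $\C\ge0$, whatever the values of $k$ and $\rho_B$.}

\medskip\noindent{\it Proof.} Suppose that $\C<0$. Then $h$ and $h'$ are positive for large $z$. So $(*)$ applies for some small $t_*<t_1$, which we take within the initial expansion. Consider the future-directed radial ray that leaves the brane at $b=(t,x)$ and obeys $du/dz=2/h$. It reaches $z=\infty$ at
\[
u=u(t)+2\int_{Z(t)}^\infty\frac{dz}{h(z)}.
\]
The integral tends to zero with $t$, so for small $t$ the whole ray lies in the embedded region. From each of its points, a line of constant $(u,x)$ reaches the brane before $t_*$. Its image is therefore a causal curve in $J^+(b)\cap J^-(b')$, with $b'=(t_*,x)$. Along it the square of the Weyl tensor of $g$ equals $72\,\C^2/r^8$, which diverges. The curve has no future end point, contrary to (S). $\Box$

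\medskip
The bound cannot be improved, because $M_0$ itself satisfies (S) whenever $h$ has a finite upper bound $h_{\max}$. This covers all $\C>0$, and $\C=0$ with $k\le0$. Indeed, by (\ref{optical}), $u$ and $h_{\max}u-2z$ do not decrease along future-directed causal curves, and $|dx|^2\le du\,d(h_{\max}u-2z)$. Between two points of the brane both functions are bounded, so all coordinates have limits, and these define a point of $M_0$.

When $\C=0$ and $k\ge0$, we have $h'\ge0$ everywhere. Statement $(*)$ with $t_*=t_1$ then settles the case of equality.

\medskip\noindent{\bf Theorem 2.} {\it Assume (E) and (S). If the brane begins with a big bang, $\C=0$ and $k=0$ or $1$, then $\Phi$ embeds the whole of $M_0$ isometrically in $M$. The image has constant curvature and meets no other brane.}

\medskip
For the flat solutions with $\C=0$ of \cite{bdel}, the bulk is thus free of gravitational waves along every past-directed radial ray, all the way to $r=0$. Nor can the fifth dimension be closed off in this region by a second brane obeying the null energy condition, however irregular its shape.

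The theorem cannot be extended across the horizon. Take $k=\C=0$, $\rho_B<0$, and an ever expanding brane on which $u\to\infty$. Then $M_0$ borders on the future Poincar\'e horizon of AdS, a totally geodesic null hypersurface. In a small ball around one of its points, use another Poincar\'e chart, in which this horizon is $\xi^-=0$ and $M_0$ is $\xi^-<0$. Attach the ball to $M_0$, with the Siklos metric \cite{siklos}
\[
ds^2=\frac{\ell^2}{\zeta^2}\Big[-2\,d\xi^+d\xi^-+d\zeta^2+d\xi_1^2+d\xi_2^2
+A(\xi^-)\,(\xi_1^2-\xi_2^2)\,(d\xi^-)^2\Big],
\]
where $A$ is any smooth function vanishing for $\xi^-\le0$. This metric solves (\ref{einstein}), and its Weyl tensor is non-zero wherever $A\ne0$. Since $\xi^-$ cannot decrease towards the future, no signal returns from the added region. So (E) and (S) still hold, and the brane is unchanged.

We turn to the remaining cases, namely $\C>0$, or $\C=0$ with $k=-1$. We take $\rho_B<0$ and $\rho_b>0$, and suppose that the brane {\it expands forever}, meaning that $\dot a>0$ and $a\to\infty$ as $t\to t_1$. Near $r=0$ the function $f$ is bounded above by a negative constant. By (\ref{friedmann}) and (\ref{traj}), $\dot u$ is then bounded near $t=0$, and we may take $u$ to range over $(0,u_1)$, with $u_1\le\infty$.

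On $z\ge0$ the function $h$ has a positive maximum $E_0^2$, attained at a point $z_0$ where $h'=0$. For $k\le0$ one has $z_0=0$ and $E_0=1/\ell$, while for $k=1$ the point $z_0$ is the photon sphere. For $E\ge E_0$ define
\begin{equation}
\Psi(E,z)=\frac{1}{\sqrt{E^2-h}\,\big(E+\sqrt{E^2-h}\,\big)},\qquad
U_E(r)=\int_{1/r}^\infty\Psi(E,z)\,dz. \label{UE}
\end{equation}
Write $v=\sqrt{E^2-h}$. The choice $\psi'=\Psi$ gives
\[
h\psi'=\frac Ev-1,\qquad \psi''=\frac12h'\psi'^2\Big(2+\frac Ev\Big).
\]
Thus for $E>E_0$ the function $\psi(z)=-U_E(1/z)$ satisfies (\ref{admissible}), with $\D\psi=0$. The level sets of $u-U_E(r)$ are ruled by the solutions of (\ref{geod}) with $z_\lambda=-v$, $u_\lambda=1/(E+v)$ and $|x_\lambda|=1$.

As $E$ increases from $E_0$ to infinity, $U_E(\infty)$ decreases continuously from $+\infty$ to $0$. The divergence at $E_0$ occurs because $h'(z_0)=0$. If $u_1<\infty$, let $E_*$ be the unique solution of $U_E(\infty)=u_1$. If $u_1=\infty$, let $E_*=E_0$; in that case $U_{E_*}(r)=+\infty$ for $1/r\le z_0$.

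\medskip\noindent{\bf Theorem 3.} {\it Assume (E) and (S), with $\rho_B<0$ and $\rho_b>0$. Let the brane begin with a big bang and expand forever, with $\C>0$, or with $\C=0$ and $k=-1$. Then $\Phi$ embeds isometrically the part of $M_0$ where $u<U_{E_*}(r)$. Through every point of $M_0$ where $u>U_{E_*}(r)$ there passes a null geodesic of $g_0$ that never meets the brane.}

\medskip\noindent{\it Proof.} On a compact subset of the first region, $\varphi=u-U_E(r)$ has a negative maximum. Here we take $E=E_*$ if $u_1<\infty$, and $E$ slightly larger than $E_0$ otherwise. On the brane, $\varphi\to0$ as $t\to0$, and $\varphi$ tends to $0$ or to $+\infty$ as $t\to t_1$. The subset therefore lies in a lens, and the Proposition applies.

For the second statement it suffices to show that $\varphi_*=u-U_{E_*}(r)\le0$ on the brane, since the level sets of $\varphi_*$ are ruled by null geodesics. By (\ref{friedmann}) and (\ref{traj}), the brane obeys $du/dZ=-\Psi(\sigma,Z)$. As $\Psi$ decreases with its first argument, $\dot\varphi_*$ has the sign of $E_*-\sigma$. By (E) and (\ref{constraints}), $\sigma$ does not increase.

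If $u_1<\infty$, then $\varphi_*$ is first non-increasing and then non-decreasing, and it tends to zero at both ends. Hence $\varphi_*\le0$. If $u_1=\infty$, then $\varphi_*$ is finite only while $Z>z_0$. During that period $\sigma\ge E_0$, because $\sigma^2\ge h(Z)\to E_0^2$ as $Z\to z_0$. So $\varphi_*$ does not increase from its initial value $0$. $\Box$

\medskip
For a flat universe with $u_1=\infty$, the integral (\ref{UE}) is elementary. In terms of the horizon radius $r_h=(\ell^2\C)^{1/4}$, the region fixed by the brane is
\begin{equation}
u<\frac{\ell^2}{r_h^2}\Big(r-r_h\arctan\frac{r}{r_h}\Big). \label{flat}
\end{equation}
The right-hand side tends to infinity as $\C\to0$, in agreement with Theorem 2. Consider for example a brane with the Randall--Sundrum tension, filled with radiation of density $\rho$, and let $\rho_\C=3\C/(8\pi G a^4)$ be the density of dark radiation. At late times $u\simeq\ell a\,[\C(1+\rho/\rho_\C)]^{-1/2}$, and (\ref{flat}) becomes asymptotically
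\[
\frac ra>\Big(\frac{\rho_\C}{\rho+\rho_\C}\Big)^{1/2}.
\]
With the nucleosynthesis bound used in \cite{bdel}, $\rho_\C/\rho\le2/10.75$, this includes all $r>0.4\,a$. Theorem 1 makes that bound two-sided: $0\le\rho_\C/\rho\le2/10.75$.

In summary, under (E) and (S) the symmetry of a big bang brane propagates into the bulk, so that the ansatz (\ref{ansatz}) need not be assumed. Negative dark radiation is excluded, and no anisotropy or inhomogeneity of the bulk can remove the singularity that accompanies it. Vanishing dark radiation in a flat or closed universe fixes the whole of $M_0$. Positive dark radiation fixes the region of Theorem 3, and we have proved neither uniqueness nor non-uniqueness beyond it. The light rays that miss the brane there are of the kind used to build counterexamples for linear wave equations \cite{ab}. Whether they can carry vacuum gravitational waves that leave the brane exactly homogeneous remains open.

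\end{document}
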